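\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{How much magnon dispersion can the spin-cluster model of NaV$_2$O$_5$ support?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of frustrated four-spin clusters was proposed for charge-ordered NaV$_2$O$_5$ and rejected on the basis of approximate and finite-size calculations. We treat this model by exact inequalities. The zone-boundary magnon energy never exceeds the coupling $J'$ of the V$^{4+}$ moments, whatever the chain exchange $J$ and the dimerization $\delta$. For $J'\ge3J/2$ we bound the correlation length explicitly. The two bounds conflict with the dispersion fitted to the neutron data for all $J'>0$, $\delta\ge0$ and $J\le60$~meV. A third bound holds for arbitrary interchain exchange and shows that weak couplings between the chains cannot rescue a model with small $J'$. Using the recent proof of the Haldane gap, we also prove that the model has a gapped Haldane phase and that no gapped path connects it to the cluster phase, contrary to the smooth crossover originally reported.
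\end{abstract}

\maketitle

{\it Introduction} The quarter-filled ladder compound NaV$_2$O$_5$ is a standard example of a magnet whose spin Hamiltonian is selected by charge order. Below 34~K it has a spin gap of about 10~meV \cite{Isobe96}, and its magnons disperse steeply along the ladder direction $b$ \cite{Yosihama98,Grenier01}. One reading of the low-temperature structure places V$^{4+}$ moments next to dimerized V$^{4.5+}$ ladders, and de Boer {\it et al.} \cite{Boer00} suggested that they bind into singlet clusters. Later diffraction work favors zig-zag order on all ladders \cite{Sawa02}. Here we ask what the spin dynamics alone implies.

Gros {\it et al.} \cite{Gros00} studied the cluster chain by DMRG, exact diagonalization and a linearized boson theory. They reported a gap for all couplings and a smooth crossover from a cluster phase to a Haldane phase. They estimated that a fit to the data needs $J\ge126$~meV instead of 38~meV, and they left the effect of interchain couplings open. Trebst and Sengupta \cite{Trebst00} treated one two-dimensional version by series expansion. Honecker and Brenig \cite{HB01} raised the estimate to about 300~meV, using rings of up to 32 spins. They also found a narrow dimerized phase in the limit of weakly coupled clusters. Their data were consistent with a gap closing at finite coupling but could not establish it, and they could not rule out modified cluster models.

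We derive three inequalities, Eqs.~(\ref{main}), (\ref{harm}) and (\ref{xi}), which involve neither truncation nor extrapolation in system size. The first and third together cover all antiferromagnetic couplings of the chain with $\delta\ge0$. The second allows any additional Heisenberg exchange. We then show, Eq.~(\ref{close}), that a phase transition separates the cluster and Haldane phases along every path.

\medskip
{\it The spin-cluster model} On a ring with an even number $N$ of clusters, each containing four spins 1/2,
\begin{align}
H&=\sum_n h_n+V,\qquad V=J_2\sum_n{\bf S}_{n,1}\cdot{\bf S}_{n+1,2},\nonumber\\
h&=J_1\,{\bf S}_1\cdot{\bf S}_2+J'\,{\bf L}\cdot{\bf T}.
\label{H}
\end{align}
Here ${\bf L}={\bf S}_1+{\bf S}_2$, and ${\bf T}={\bf S}_3+{\bf S}_4$ is the total spin of the two V$^{4+}$ ions. Each $T_n=0,1$ is conserved. We take $J_{1,2}=J(1\pm\delta)>0$ and $J'\ne0$, and define
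\[
\hat J=\max(J',-J'/2).
\]
Since ${\bf L}\cdot{\bf T}$ vanishes for $T=0$ and lies between $-2$ and $1$ for $T=1$, we have $-J'\,{\bf L}\cdot{\bf T}\le\hat J\,{\bf T}^2$.

We label the cluster states as in Ref.~\cite{Gros00} and measure energies from $\psi_1$. The multiplets $\psi_1,\psi_4,\psi_5$ have $L=T=1$, total spin $0,1,2$ and energies $0,J',3J'$. The multiplets $\psi_2,\psi_3$ have $L=0$, $T=0,1$ and energy $2J'-J_1$. Finally, $\psi_6$ has $L=1$, $T=0$ and energy $2J'$.

Let $q=2bk$. We denote by $\omega(q)$ the lowest excitation energy reached from the ground state by a linear combination of spin operators with wave vector $q$. Degenerate ground states are averaged over. For any Heisenberg Hamiltonian and $O=\sum_ic_iS_i^z$, the first-moment sum rule \cite{Hohenberg74} reads
\begin{equation}
\langle O^\dagger[H,O]\rangle=-\frac13\sum_{\rm bonds}J_{ij}|c_i-c_j|^2\langle{\bf S}_i\cdot{\bf S}_j\rangle .
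\label{sum}
\end{equation}
If $O$ has wave vector $q$, the left side is at least $\omega(q)\langle O^\dagger O\rangle$. An upper bound on $\omega(q)$ therefore follows from a lower bound on the static structure factor.

\medskip
{\it Transfer-operator theory} Although it is frustrated, the model is reflection positive \cite{DLS78} about the $J_2$ bonds. We use this property through the spatial transfer operator of Ref.~\cite{OAI1}, extended to on-site terms and mirror-symmetric cells as in Refs.~\cite{Tasaki26,Lu26}.

Expand $e^{-\beta H}$ in $V$, writing $-{\bf S}\cdot{\bf S}'=\sum_\alpha(iS^\alpha)(iS'^\alpha)$. Each bond then carries a history, a finite list of times in $(0,\beta)$ with components $\alpha$. Histories are integrated with weight $J_2\,dt$ per entry, which is a measure of finite mass $e^{3\beta J_2}$.

Consider a cluster with histories $x$ on its left and $x'$ on its right. Let $W(x,x')$ be the time-ordered product of the factors $iS_2^\alpha$ from $x$ and $iS_1^\alpha$ from $x'$, with propagators $e^{-\tau h}$ filling the rest of the interval $(0,\beta)$. For a cluster operator $O$, the bounded kernel ${\rm tr}[OW(x,x')]$ defines a Hilbert--Schmidt operator $X[O]$. We set $X=X[1]$ and $Y=-iX[T^z]$.

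Time reversal fixes $h$ and $iS^\alpha$ and reverses $T^z$, so $X$ and $Y$ are real. Exchanging spins 1 and 2 shows that they are symmetric. Regrouping the expansion cluster by cluster gives
\begin{align}
Z_N(\beta)&={\rm Tr}\,X^N,\nonumber\\
Z_N\langle T_0^zT_m^z\rangle&=-{\rm Tr}\,(YX^{m-1}YX^{N-1-m})
\label{X}
\end{align}
for $0<m<N$. The eigenvalues $\lambda_i$ of $X$ are real. Hence $Z_N\le Z_2^{N/2}$, and the ground-state energies obey $E_N\ge NE_2/2$. The same statements hold for the operators $X^{(s)}$ obtained by restricting the cluster trace to $T=s$.

We first prove that the ground state has $T_n\equiv1$, as observed in Refs.~\cite{Gros00,HB01}. H\"older's inequality gives the chessboard estimate \cite{FILS78}
\[
{\rm Tr}\prod_nX^{(s_n)}\le\prod_n\big[{\rm Tr}\,(X^{(s_n)})^N\big]^{1/N}.
\]
Let $E^{(s)}$ be the lowest energy with $T_n\equiv s$. Taking $\beta\to\infty$, we see that each cluster with $T_n=0$ costs at least $(E^{(0)}-E^{(1)})/N$.

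To bound this cost, let $\phi$ be the singlet ground state of the alternating chain $H_c$ formed by spins 1 and 2. Freeze $T_n^z=(-1)^n$, which adds $J'M$ to $H_c$, with $M=\sum_n(-1)^nL_n^z$. By Eq.~(\ref{sum}), the state $e^{-\theta[H_c,M]}\phi$ has energy
\[
E^{(0)}+\tfrac83\theta J'\langle V\rangle_\phi+O(\theta^2N).
\]
The remainder is controlled by a double commutator of sums of local terms. A product of two-dimer ground states shows that $V$ lowers the energy of $H_c$ extensively, so $\langle V\rangle_\phi\le-cN$ with $c>0$. Choosing $\theta$ small and of the sign of $J'$, we find that every $T_n=0$ cluster costs at least some $g>0$ independent of $N$.

\medskip
{\it Bounds on the dispersion} Let $T_\pi=N^{-1/2}\sum_n(-1)^nT_n^z$. In the eigenbasis of $X$, Eq.~(\ref{X}) gives
\[
\langle T_\pi^2\rangle=\frac{\langle{\bf T}^2\rangle}{3}
+\sum_{i,j}\frac{|Y_{ij}|^2}{Z_N}\sum_{m=1}^{N-1}(-\lambda_j)^{m-1}\lambda_i^{N-1-m}.
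\]
The last sum is the difference quotient of $t^{N-1}$ between $t=-\lambda_j$ and $t=\lambda_i$. It is nonnegative because $N-1$ is odd. Thus $\langle T_\pi^2\rangle\ge\langle{\bf T}^2\rangle/3$ at every temperature, and in the ground state $\langle{\bf T}^2\rangle=2$.

For $O=T_\pi$ only the $J'$ bonds enter Eq.~(\ref{sum}), and the first moment is at most $\hat J\langle{\bf T}^2\rangle/3$. Consequently
\begin{equation}
\omega(\pi)\le\hat J
\label{main}
\end{equation}
for all $J$, all $\delta$ and all even $N$. For $J'>0$ the coefficient is optimal, since $\omega(\pi)\to J'$ when $J'\ge J_1$ and $J_2\to0$.

Now embed the chain in a two- or three-dimensional lattice, with arbitrary additional Heisenberg bonds of period $2b$ along $b$. Then $\omega(q)$ is the minimum over transverse momenta. Let $J_\perp$ bound the sum of $|J_{ij}|$ over the additional bonds at any one V$^{4+}$ site. Bonds to V$^{4+}$ sites of the same chain are counted twice. Bonds that touch no V$^{4+}$ site are unrestricted.

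Reflection positivity may now fail, but we can average over $q$. On a single chain take
\[
O_q^\pm=N^{-1/2}\sum_ne^{iqn}(S_{n,3}^z\pm S_{n,4}^z),
\]
and put $t=\langle{\bf T}^2\rangle$. With $|\langle{\bf S}_i\cdot{\bf S}_j\rangle|\le3/4$, Eq.~(\ref{sum}) gives
\[
3\,\omega(q)\langle O_q^{\pm\dagger}O_q^\pm\rangle\le\hat Jt+\tfrac32J_\perp .
\]
The $q$-averages of $3\langle O_q^{\pm\dagger}O_q^\pm\rangle$ are $t$ and $3-t$. The larger of the two is at least $t$ and at least $3/2$. Dividing by $\omega(q)$ and averaging, we bound the harmonic mean of the dispersion:
\begin{equation}
\bar\omega\equiv\Big[\frac1N\sum_q\frac1{\omega(q)}\Big]^{-1}\le\hat J+J_\perp .
\label{harm}
\end{equation}

\medskip
{\it The correlation length} We return to the chain, where Eq.~(\ref{main}) leaves large $J'$ open. Let $\delta\ge0$, and let $J_0$ be any energy with $J\le J_0\le2J'/3$. We show that the spin correlation length $\xi$ of the infinite chain, in units of $2b$, obeys
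\begin{equation}
e^{-2/\xi}\le\frac y3,\qquad y=e^{0.034\beta J_0}-1+255\,e^{-\beta J_0/2},
\label{xi}
\end{equation}
whenever $y<2$. The idea of comparing a short ring with a trial state, and of exploiting the degeneracy of transfer eigenvalues, comes from Ref.~\cite{OAI1}. Here a ring of two clusters suffices.

Let $\lambda_0=\|X\|$ and suppose that
\begin{equation}
\sum_i\lambda_i^2/\lambda_0^2=Z_2/\lambda_0^2\le1+y<3.
\label{ratio}
\end{equation}
Rotations act on the labels $\alpha$ and commute with $X$. Eigenvalues outside the singlet sector are therefore at least threefold degenerate. By Eq.~(\ref{ratio}) they cannot have modulus $\lambda_0$, and so they satisfy $3\lambda_i^2\le y\lambda_0^2$. As $N\to\infty$, the factor $X^{N-1-m}$ in a spin correlation function selects the leading eigenvectors, which are singlets. The operators $X[S_i^\alpha]$ map these to triplets. The correlation is thus $O[(y/3)^{m/2}]$, which is Eq.~(\ref{xi}). We establish Eq.~(\ref{ratio}) in three steps, writing $u=J_2/J'\le2/3$.

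(a) On a long open chain take the trial state
\[
\prod_n(1-4\kappa\,{\bf S}_{n,1}\cdot{\bf S}_{n+1,2})\bigotimes_n\psi_1 .
\]
The bond factors commute, and each single spin is maximally mixed in $\psi_1$. Clusters can therefore be traced out from the ends, each giving a factor $1+3\kappa^2$. In a cluster observable, the adjacent bonds multiply ${\bf S}_1$ and ${\bf S}_2$ by $\eta=(1-\kappa^2)/(1+3\kappa^2)$. The energy per cluster is
\[
\epsilon=2J'(1-\eta)-\frac{J_1}{4}(1-\eta^2)-\frac{3J_2\kappa(1+\kappa)}{2(1+3\kappa^2)} .
\]
Choose $\kappa=u/8$. Then $\eta>0.97$, and $J_1\ge J_2$ gives
\begin{equation}
\frac{2\epsilon}{J'}\le-2u^2\,\frac{4+3.47u}{64+3u^2}\le-u^2(0.122+0.106u).
\label{trial}
\end{equation}
The variational principle yields $\lambda_0=\lim Z_N^{1/N}\ge e^{-\beta\epsilon}$.

(b) On the two-cluster ring let $P$ project on the states with exactly one cluster outside $\psi_1$. Write each of the two bonds as ${\bf S}\cdot{\bf S}'=1/4-\Pi$, with $\Pi$ a projector. The three vectors $2S^\alpha\psi_1$ are orthonormal and orthogonal to $\psi_1$. Hence $P\,{\bf S}\cdot{\bf S}'P$ is a pure hopping term of norm $1/4$, and $\|P\Pi P\|\le1/2$. For two projectors with this property and $a,a'\ge0$,
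\[
2\|aP+a'\Pi\|\le a+a'+\sqrt{a^2+a'^2}.
\]

Let $D=\min(J',2J'-J_1)$ be the gap of one cluster. In any state orthogonal to $\psi_1\otimes\psi_1$ the cluster terms contribute at least $D(2-\langle P\rangle)$. Using $a=D/2$ and $a'=J_2$ for each bond, we obtain
\[
\langle H\rangle\ge\tfrac32D-\tfrac12J_2-\sqrt{D^2/4+J_2^2}.
\]
The right side increases with $D$ and decreases with $J_2$. Also $D\ge\min(3J_0/2,J_0+J_2)$ and $J_2\le J_0$. It therefore suffices to evaluate it at $(D,J_2)=(J_0,J_0/2)$ and $(3J_0/2,J_0)$. Both values are at least $J_0/2$. By the min-max principle, 255 of the 256 levels lie at or above $J_0/2$.

(c) The remaining level $E_2$ belongs to the invariant subspace containing $\psi_1\otimes\psi_1$, since that state has zero mean energy. With ${\bf R}={\bf S}_1-{\bf S}_2$ we have $V=J_2({\bf L}\cdot{\bf L}'-{\bf R}\cdot{\bf R}')/2$. The subspace is spanned by the total singlets formed from $\psi_1\psi_1$, $\psi_4\psi_4$, $\psi_3\psi_3$ and $\psi_5\psi_5$. In this order, angular-momentum recoupling gives
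\[
\frac H{J'}=\begin{pmatrix}
0&-\frac u{\sqrt3}&-\frac u{\sqrt{12}}&0\\[2pt]
-\frac u{\sqrt3}&2-\frac u4&-\frac u2&-\frac{\sqrt{15}u}{12}\\[2pt]
-\frac u{\sqrt{12}}&-\frac u2&4-\frac{2J_1}{J'}&-\frac{\sqrt{15}u}{6}\\[2pt]
0&-\frac{\sqrt{15}u}{12}&-\frac{\sqrt{15}u}{6}&6-\frac{3u}4
\end{pmatrix}.
\]
The third diagonal entry is at least $4/3+2u$, and the fourth is at least $11/2$.

Add $0.242u^2$ to the diagonal and take Schur complements. Eliminating the fourth state lowers the middle $2\times2$ block by less than $0.1u^2$, which the shift absorbs. Eliminating the middle block then lowers the first entry by at most
\[
\frac{u^2}{12}\,\frac{88+117u}{32+44u-9u^2}\le\frac{2.9\,u^2}{12}<0.242u^2 .
\]
The first inequality amounts to $4.8+10.6u-26.1u^2\ge0$, which holds on $[0,2/3]$. The shifted matrix is thus positive, and $E_2\ge-0.242u^2J'$.

Together with Eq.~(\ref{trial}) this gives
\[
2\epsilon-E_2\le J_2u(0.120-0.106u)\le0.034J_0 .
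\]
Since $\epsilon\le0$, the bound $Z_2/\lambda_0^2\le e^{2\beta\epsilon}(e^{-\beta E_2}+255e^{-\beta J_0/2})$ now implies Eq.~(\ref{ratio}).

\medskip
{\it Cluster phase and Haldane phase} Two phases with the same symmetry can still be topologically distinct \cite{Pollmann12}. To prove that this happens here we use three known results.

(A) For a reflection-positive ring of the above type, suppose that
\[
\frac{Z_{2n}(\beta)}{Z_n(\beta)^2}\ge0.99,\qquad\frac{Z_{2n}(2\beta)}{Z_{2n}(\beta)^2}\ge0.99
\]
for one $\beta$ and one even $n\ge4$. Then every even ring with $N\ge n$ has a unique ground state and a gap $\Delta_N>(\ln20)/\beta$. For the spin-1 Heisenberg chain with unit coupling, both ratios exceed $0.991$ at $n=2304$, $\beta=784$. This is the computer-assisted result of Ref.~\cite{OAI1}, in the form verified and generalized by Lu \cite{Lu26}.

(B) Let $M_n$ be the total $S^z$ of cell $n$. For real $\ell\le N$ define the twist
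\[
U_\ell=\exp\Big[-i\sum_{|n|\le\ell/2}(\pi+2\pi n/\ell)M_n\Big].
\]
For the ground states of even spin-1 Heisenberg rings, $\lim_{\ell\to\infty}\lim_{N\to\infty}\langle U_\ell\rangle=-1$. Tasaki proved this for open chains with boundary fields \cite{Tasaki25}, given the gap later established in Ref.~\cite{OAI2}. He also showed that rings converge to the same infinite-chain state \cite{Tasaki26}.

(C) Fix $N\ge4$ and $r=J'/J_1\in(0,1/2)$, and let $J_2\to0$ in the sector $T_n\equiv1$. Up to a constant per cluster and terms $O(J_2^3)$, the lowest $3^N$ levels are those of $AH_r$, where \cite{HB01}
\begin{align*}
H_r&=\sum_n\big[{\bf T}_n\cdot{\bf T}_{n+1}-B\,({\bf T}_n\cdot{\bf T}_{n+1})^2\big],\\
A&=\frac{J_2^2\,r^2(4-r)}{32J_1(2-r)(2-3r)(1+r)},\\
B&=\frac{r^2(3-2r)}{2(1-r)(4-r)(1-2r)}.
\end{align*}
All other levels stay a finite distance above them.

Result (C) is not uniform in $N$, but (A) involves only two ring sizes. Since $B\to0$ as $r\to0$, there is an $r_0>0$ such that $H_r$ passes the test (A) strictly for $r\le r_0$. By (C), for each $r\in(0,r_0]$ there is a $j(r)>0$ such that the sector $T_n\equiv1$ passes it at $\beta=784/A$ whenever $0<J_2\le j(r)J_1$. We call this set the Haldane region. Including the other sectors, we have there
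\[
\Delta_N\ge\min(\gamma A,g),\qquad\gamma=(\ln20)/784,
\]
for all even $N\ge2304$. Letting $J_2\to0$ shows that the gap of $H_r$ is at least $\gamma$.

Decoupled clusters with $J'>J_1/2$ pass the test strictly at $n=4$ and large $\beta$. By continuity they still pass it for all sufficiently small $J_2$. This defines a gapped cluster region.

We separate the two regions by the sign of $z=\langle U_\ell\rangle$, following Refs.~\cite{Nakamura02,Tasaki18}. A unique ground state is invariant under a $\pi$ rotation about the $x$ axis. This makes $z$ real and removes the term linear in the twist from the energy of the twisted state. The squared angle increments sum to at most $4\pi^2/\ell$. The variational estimate of Lieb, Schultz and Mattis \cite{LSM61} then gives
\begin{equation}
\Delta_N(1-z^2)\le\frac{4\pi^2|v|}{3\ell}\le\frac{\pi^2J_2}{\ell},\qquad v=\frac{\langle V\rangle}N .
\label{twist}
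\end{equation}
For $H_r$ with $r\le r_0$ the same argument gives the bound $C/\ell$, with a constant $C$.

Start from the Heisenberg chain. By (B) we can fix $\ell>C/\gamma$ so that $z<0$ for all large $N$. Increase $\ell$ to $N$, and then increase $r$ from zero. Because the $M_n$ are integers, $z$ changes continuously. It cannot vanish, so it stays negative.

Next switch on $J_2$ at fixed $r$ and $\ell=N$. Here the gap is only of order $J_2^2$, so we need $v=O(J_2^2)$ uniformly in $N$. The function $E_N(J_2)$ is concave and maximal at $J_2=0$, and $Nv=J_2E_N'(J_2)$. With $E_N\ge NE_2/2$, which is an equality at $J_2=0$, we find
\[
0\le-v\le\frac{E_N(0)-E_N(2J_2)}N\le\frac{E_2(0)-E_2(2J_2)}2 .
\]
The last expression is $O(J_2^2)$, because $V$ has no matrix elements between states with $L_n\equiv0$. Hence $|v|/A$ is bounded. For large $N$, Eq.~(\ref{twist}) applied within the sector $T_n\equiv1$ again forbids $z=0$.

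At every point of the Haldane region we therefore have $z<0$ for large $N$. In the cluster region $z=1$ at $J_2=0$, and Eq.~(\ref{twist}) keeps it positive for large $N$.

Take any continuous path of couplings from one region to the other. Either the ground state becomes degenerate somewhere, or $z$ passes through zero. In both cases, for every sufficiently large even $N$, the path contains a point with
\begin{equation}
\Delta_N\le\pi^2J_2/N .
\label{close}
\end{equation}
These points accumulate at a coupling that has no uniformly gapped neighborhood. The crossover described in Ref.~\cite{Gros00} is thus impossible, and the separation of the phases seen in Ref.~\cite{HB01} for $J_2\to0$ cannot be bypassed at finite $J_2$. The argument does not determine the position or order of the transition, or the spin of the soft state.

\medskip
{\it Discussion} Grenier {\it et al.} \cite{Grenier01} followed the magnon branch up to 40~meV and fitted it by
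\begin{equation}
\omega(q)^2=\Delta_{min}^2\cos^2\frac q2+\Delta_{max}^2\sin^2\frac q2 ,
\label{fit}
\end{equation}
with $\Delta_{min}\approx10$~meV and $\Delta_{max}\approx93$~meV. As in Refs.~\cite{Gros00,HB01}, we identify this branch with the lowest one. A model reproducing it has three properties.

(i) The zone-boundary energy is $\omega(\pi)=\Delta_{max}$.

(ii) At temperatures well below the gap, $\xi$ is fixed by the zero of Eq.~(\ref{fit}) at $q=i/\xi$. This gives $1/\xi\approx0.22$, with thermal corrections of order $e^{-\beta\Delta_{min}}\approx0.02$ at 30~K. The value depends essentially on the measured gap and slope. We use this standard quasiparticle relation as a physical input and do not prove it.

(iii) The harmonic mean $\bar\omega$ is the arithmetic-geometric mean of $\Delta_{min}$ and $\Delta_{max}$. Lowering $\Delta_{min}$ to 8~meV to allow for the splitting and dispersion along $a$, we obtain $\bar\omega\approx38$~meV.

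Consider first the chain with $J'>0$ and $\delta\ge0$. Property (i) and Eq.~(\ref{main}) require $J'>90$~meV. For every $J\le60$~meV we may then use Eq.~(\ref{xi}) with $J_0=60$~meV. At 30~K it gives $y<1.21$ and $1/\xi>0.45$, twice the value in (ii). No choice of $J'$ and $\delta$ remains. For the value $J=38$~meV adopted in Ref.~\cite{Gros00}, it is enough that $\Delta_{max}\ge60$~meV. We can then take $J_0=40$~meV and find $1/\xi>0.65$. A ferromagnetic $J'$ would need $|J'|\ge2\Delta_{max}$.

The value 93~meV is an extrapolation. The directly measured bound $\Delta_{max}\ge40$~meV already excludes every $0<J'<40$~meV, for any $J$ and $\delta$ and without property (ii). With this weaker input and $J=38$~meV, the window $40\le J'<60$~meV is still excluded only numerically. The Lanczos estimate of the required $J$ \cite{HB01} also lies well above the 60~meV reached by our bounds.

For coupled chains, property (iii) and Eq.~(\ref{harm}) require $\hat J+J_\perp$ to be at least about 38~meV, or 21~meV if $\Delta_{max}$ were only 40~meV. Published values of the inter-ladder coupling include $J'\approx J/45$ \cite{Gros99} and $J'\approx-18$~meV \cite{Thalmeier00}. Both give $\hat J\le9$~meV, so the fitted dispersion needs $J_\perp$ of at least about 29~meV, comparable to $J$ itself. Changing the exchange among the V$^{4.5+}$ ladders cannot relax this condition. In any dimension, a Heisenberg model with this charge order can reproduce the data only if the V$^{4+}$ moments are themselves strongly coupled.

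\end{document}
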